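\documentclass[12pt,a4paper,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3cm]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theoremletter}{Theorem}
\renewcommand{\thetheoremletter}{\Alph{theoremletter}}
\newtheorem{corletter}[theoremletter]{Corollary}
\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{dfn}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\cc}{\mathbb{C}}
\newcommand{\rr}{\mathbb{R}}
\newcommand{\zz}{\mathbb{Z}}
\newcommand{\nn}{\mathbb{N}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\al}{\alpha}
\newcommand{\be}{\beta}
\newcommand{\ga}{\gamma}
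\newcommand{\ka}{\kappa}
\newcommand{\si}{\sigma}
\newcommand{\te}{\theta}
\newcommand{\La}{\Lambda}
\newcommand{\Om}{\Omega}
\newcommand{\sch}[1]{\|#1\|_{\mathrm{S}}}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\begin{document}

\title{The quantum metric structure of relatively hyperbolic groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that every word length function on a group which is hyperbolic relative to virtually nilpotent subgroups turns the reduced group $C^*$-algebra into a compact quantum metric space. This answers Rieffel's question on word length Dirac operators for all lattices in simple Lie groups of real rank one and for all limit groups, and it brings the known results for hyperbolic and nilpotent groups under a single proof. The main tool is an estimate on the trace of a cube, obtained by inverting commutators with Schur multipliers from each of the three vertices of a triangle. A De Giorgi iteration upgrades this estimate to an interpolation inequality for the operator norm.
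\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Group $C^*$-algebras were among the first non-commutative spaces to be equipped with a metric. Connes observed in \cite{Con89} that a length function $\ell$ on a discrete group $G$ can play the role of a Dirac operator. If $D$ denotes multiplication by $\ell$ on $\ell^2(G)$ and $\lambda$ is the left regular representation, then $L(f):=\|[D,\lambda(f)]\|$ is a seminorm on the group algebra $\cc G$, and
\begin{equation}\label{eq:metric}
d_L(\mu,\mu'):=\sup\big\{|\mu(f)-\mu'(f)| \mid f\in\cc G,\ L(f)\leq 1\big\}
\end{equation}
is an extended metric on the state space of $C^*_r(G)$. In Rieffel's terminology, $(C^*_r(G),L)$ is a \emph{compact quantum metric space} when $d_L$ induces the weak$^*$ topology. Rieffel raised the question of whether this happens for word length functions in \cite{Rie02}, where he gave a positive answer for $\zz^n$. Ozawa and Rieffel then treated hyperbolic groups \cite{OR05}, and Christ and Rieffel treated virtually nilpotent groups \cite{CR17}. Recently, Austad has extended the hyperbolic case to more general length functions \cite{Aus26}, and Klisse has found a word length function on $(\zz/2\zz)\wr\mathbb{F}_2$ for which the answer is negative \cite{Kli26}. The answer thus depends on the geometry of the group; see \cite{AK26} for a current account.

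The two classical theorems rest on incompatible hypotheses. The Haagerup-type condition used in \cite{OR05} fails for $\zz^2$, while the volume doubling used in \cite{CR17} fails as soon as $G$ contains a non-abelian free group. Neither applies to the fundamental group of a cusped hyperbolic $3$-manifold, where the two kinds of geometry occur together. The aim of this paper is to settle Rieffel's question for the groups in which they are mixed in this way.

\begin{theoremletter}[see Theorem \ref{t:main}]\label{A}
Let $G$ be a finitely generated group which is hyperbolic relative to a finite family of virtually nilpotent subgroups. Then $(C^*_r(G),L)$ is a compact quantum metric space for the word length function of every finite symmetric generating set.
\end{theoremletter}

The family may be empty or equal to $\{G\}$, so Theorem \ref{A} contains the results on word length functions from \cite{Rie02,OR05,CR17}. None of these is used in the proof. We know of no earlier result covering the group of the figure-eight knot, or $\zz^2*\zz$ with an arbitrary generating set. Some restriction on the peripheral subgroups is necessary; see Remark \ref{r:sharp}.

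\begin{corletter}[see Corollary \ref{c:examples}]
Every word length function gives rise to a compact quantum metric space when $G$ is a lattice in a connected simple Lie group of real rank one with finite centre, a limit group, or a group acting geometrically on a $\mathrm{CAT}(0)$ space with isolated flats.
\end{corletter}

We obtain Theorem \ref{A} from a quantitative statement, which has the form of a Gagliardo--Nirenberg inequality. Here $\tau$ is the canonical trace and $\|f\|_2:=\tau(f^*f)^{1/2}$.

\begin{theoremletter}[see Theorem \ref{t:main}]\label{C}
In the situation of Theorem \ref{A}, suppose that the peripheral subgroups have polynomial growth of degree at most $\nu$, and put $\te:=1/(6\nu+16)$. There is a constant $A$ such that
\[
\|f\|\leq A\cdot L(f)^{1-\te}\,\|f\|_2^{\te}\qquad\text{for all } f\in\cc G \text{ with } \tau(f)=0.
\]
\end{theoremletter}

Let us outline the proof. Its starting point is the method by which Kaad and Kyed equip quantum $SU(2)$ with a quantum metric \cite[Sections 5.4 and 5.5]{KK22}. They invert the derivation associated with a $\zz$-grading by means of a Schur multiplier, and use this \emph{anti-derivative} to move a Lipschitz element into a spectral band, where other geometric information takes over. Truncation to bands already occurs in \cite{OR05}, and the polynomial growth case is revisited, with coefficients, in \cite{AKK25}.

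In a group, each point $z$ defines a grading by the distance to $z$. A matrix entry of $f$, indexed by $x$ and $y$, forms a triangle with $z$, and the spectral bands consist of the triangles which are nearly isosceles with apex $z$. One is then left with a sum over the position of the centre of the triangle. For hyperbolic groups this sum is controlled by $\ell^2$-norms. If the centre lies in a peripheral coset, the $\ell^2$-estimate loses a polynomial factor which a single commutator cannot absorb. We get around this by estimating $\tau(f^3)$ instead of $\|f\|$. This is a sum over triangles in which no vertex is preferred, so three anti-derivatives are available. Together they confine the sum to nearly equilateral triangles, whose centres are essentially determined. The following criterion, valid in any finitely generated group, takes us back to the operator norm.

\begin{theoremletter}[see Theorem \ref{t:criterion}]\label{D}
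Suppose that there are $A>0$ and $\te\in(0,1)$ such that $|\tau(f^3)|\leq A\|f\|_2^{2+\te}$ for all selfadjoint $f\in\cc G$ with $L(f)\leq1$ and $\|f\|_2\leq 1$. Then $(C^*_r(G),L)$ is a compact quantum metric space.
\end{theoremletter}

Several further ideas are borrowed. Theorem \ref{D} is proved by De Giorgi's level set iteration \cite{DG57}. Sums over triangles are familiar from the study of rapid decay \cite{Laf00}, and our $\ell^2$-estimate is the centroid argument of Dru\c{t}u and Sapir \cite{DS05b,Sap15}. Cut-offs built from convolutions of balls are used in \cite{CR17}, and the inclusion--exclusion in Lemma \ref{l:Gamma} is modelled on Ozawa's proof of weak amenability for hyperbolic groups \cite{Oza08}.

The paper is organised as follows. Section \ref{s:cqms} collects the analytic tools and proves Theorem \ref{D}. Section \ref{s:geometry} describes triangles in relatively hyperbolic groups. In Section \ref{s:sums} we estimate weighted sums over triangles, and in Section \ref{s:main} these estimates are combined into a proof of Theorems \ref{A} and \ref{C}.

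\subsection{Notation and standing assumptions}
Throughout, $G$ is a group with a fixed finite symmetric generating set, $\ell$ is the word length function and $d(x,y):=\ell(x^{-1}y)$. Geodesics are sequences of vertices in the Cayley graph, indexed by the time from the initial point. The closed $s$-neighbourhood of $X\su G$ is denoted $N_s(X)$, and $1_X$ is the projection onto $\ell^2(X)$. We write $a\lesssim b$ when $a\leq Ab$ for a constant $A$ depending only on $G$, the generating set, the peripheral subgroups and some auxiliary functions chosen once and for all.

\providecommand{\su}{\subseteq}

\section{Compact quantum metric spaces from length functions}\label{s:cqms}

In this section $G$ is an arbitrary finitely generated group. After fixing our conventions we record the facts about Schur multipliers which we need, and then prove Theorem \ref{D}.

\subsection{Definitions and basic properties}
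The unitary $\delta_x\mapsto\delta_{x^{-1}}$ commutes with $D$ and conjugates $\lambda(f)$ into the operator with matrix
\[
f(x,y):=f(x^{-1}y).
\]
We identify $f$ with this operator. Let $d_z$ denote multiplication by $d(z,\cdot)$, so that $D=d_e$. The matrix of $f$ is invariant under left translations, and therefore
\begin{equation}\label{eq:anybase}
L(f)=\|[d_z,f]\|\qquad\text{for all } z\in G.
\end{equation}
Since $D\delta_e=0$, applying $[D,f]$ to $\delta_e$ gives
\begin{equation}\label{eq:H1}
\sum_{g\in G}\ell(g)^2|f(g)|^2\leq L(f)^2 .
\end{equation}
By Rieffel's criterion \cite[Theorem 1.8]{Rie98}, the metric \eqref{eq:metric} induces the weak$^*$ topology if and only if
\[
\mathcal{E}:=\{f\in\cc G\mid \tau(f)=0,\ L(f)\leq1\}
\]
is totally bounded in operator norm.

\subsection{Schur multipliers}
For a kernel $k$ on $G\times G$ and an operator $T$ on $\ell^2(G)$, we write $k\circ T$ for the entrywise product and $\sch{k}$ for the norm of $T\mapsto k\circ T$. This norm is submultiplicative. If $k(x,y)=\langle a(x),b(y)\rangle$ for Hilbert space valued functions $a$ and $b$, then $\sch{k}\leq\sup\|a(x)\|\cdot\sup\|b(y)\|$; see \cite{Pis01}. In particular, if $\eta(t)=\int e^{i\omega t}\hat\eta(\omega)\,d\omega$ and $u$ is a real function on $G$, then
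\begin{equation}\label{eq:fourier}
\sch{\eta(u(x)-u(y))}\leq\|\hat\eta\|_1 .
\end{equation}

\begin{lemma}\label{l:overlap}
Let $(X_i)$ be subsets of $G$ such that each point belongs to at most $N$ of them. If $T_i=1_{X_i}T_i1_{X_i}$ for all $i$, then $\|\sum_iT_i\|\leq N\sup_i\|T_i\|$.
\end{lemma}
\begin{proof}
The Cauchy--Schwarz inequality gives $\sum_i\|1_{X_i}\zeta\|\|1_{X_i}\xi\|\leq N\|\zeta\|\|\xi\|$ for all $\zeta,\xi\in\ell^2(G)$.
\end{proof}

The next lemma contains the two anti-derivatives which we shall use.

\begin{lemma}\label{l:anti}
Let $f\in\cc G$.
\begin{enumerate}
\item Let $m>0$. If $k(x,y)$ vanishes unless $m/2\leq|\ell(x)-\ell(y)|\leq5m$, then $\|k\circ f\|\lesssim m^{-1}\sch{k}L(f)$.
\item Let $p,q\in G$ and $s>0$. If $d_p-d_q\leq-s$ on $X$ and $d_p-d_q\geq s$ on $Y$, then $\|1_Xf1_Y\|\leq L(f)/s$.
\end{enumerate}
\end{lemma}
\begin{proof}
Fix $\eta\in C_c^\infty(\rr)$ with $\eta(t)=1/t$ for $1/2\leq|t|\leq5$. In the situation of (1) we have
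\[
k\circ f=m^{-1}\,k\circ\eta\Big(\frac{\ell(x)-\ell(y)}{m}\Big)\circ[D,f],
\]
and \eqref{eq:fourier} applies. For (2), put $u:=d_p-d_q$, so that $\|[u,f]\|\leq2L(f)$ by \eqref{eq:anybase}. Comparing matrix entries, we see that
\[
1_Xf1_Y=-\int_0^\infty e^{tu}1_X[u,f]1_Ye^{-tu}\,dt ,
\]
and the integrand has norm at most $2L(f)e^{-2st}$.
\end{proof}

\subsection{A cubic criterion}
We shall apply non-polynomial functions to elements of $\cc G$. Let therefore $\mathcal{A}\subseteq C^*_r(G)$ be the domain of the closure of the derivation $f\mapsto[D,f]$. This is a Banach $*$-algebra for the norm $\|\cdot\|+L$, and $\cc G$ is dense in it.

Fix a smooth function $\varphi\colon\rr\to[0,1]$ which is $0$ on $(-\infty,0]$ and $1$ on $[1,\infty)$. Write $\varphi'(t)=\int e^{i\omega t}\rho(\omega)\,d\omega$ and put $b:=\|\rho\|_1\geq1$.

\begin{lemma}\label{l:calculus}
If $a\in\cc G$ is selfadjoint, then $\varphi(a)\in\mathcal{A}$ and $L(\varphi(a))\leq b\,L(a)$.
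\end{lemma}
\begin{proof}
We have $e^{i\omega a}\in\mathcal{A}$, and $[D,e^{i\omega a}]=i\omega\int_0^1e^{is\omega a}[D,a]e^{i(1-s)\omega a}\,ds$ has norm at most $|\omega|L(a)$. Hence the integral $\varphi(a)=\int\rho(\omega)(e^{i\omega a}-1)/(i\omega)\,d\omega$ converges in $\mathcal{A}$ and satisfies the stated bound.
\end{proof}

\begin{theorem}\label{t:criterion}
Let $A>0$ and $\te\in(0,1)$, and suppose that
\begin{equation}\label{eq:cubic}
|\tau(f^3)|\leq A\|f\|_2^{2+\te}
\end{equation}
for all selfadjoint $f\in\cc G$ with $L(f)\leq1$ and $\|f\|_2\leq1$. Then there is a constant $A'$ such that $\|f\|\leq A'L(f)^{1-\te}\|f\|_2^\te$ for all $f\in\cc G$ with $\tau(f)=0$. Moreover, $(C^*_r(G),L)$ is a compact quantum metric space.
\end{theorem}
\begin{proof}
By rescaling and density, every selfadjoint $g\in\mathcal{A}$ with $L(g)\leq b$ and $\|g\|_2\leq b$ satisfies
\begin{equation}\label{eq:cubicb}
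|\tau(g^3)|\leq Ab\,\|g\|_2^{2+\te}.
\end{equation}
Let $f\in\cc G$ be selfadjoint and non-zero with $L(f)\leq1$ and $\|f\|_2\leq1$, and let $\mu$ be its spectral measure with respect to $\tau$. For $h>0$ and $k\in\nn_0$, put
\[
t_k:=(2-2^{-k})h,\qquad \delta_k:=t_{k+1}-t_k=2^{-k-1}h,\qquad \mu_k:=\mu\big((t_k,\infty)\big),
\]
and let $g_k:=\delta_k\,\varphi\big((f-t_k)/\delta_k\big)$. Chebyshev's inequality gives $\mu_0\leq h^{-2}\|f\|_2^2$. We have $L(g_k)\leq b$ by Lemma \ref{l:calculus}, and
\[
\|g_k\|_2\leq\delta_k\mu_k^{1/2}\leq h\mu_0^{1/2}\leq1,\qquad \tau(g_k^3)\geq\delta_k^3\mu_{k+1}.
\]
With $A_1:=2Ab$, it follows from \eqref{eq:cubicb} that
\[
\mu_{k+1}\leq A_1h^{\te-1}\,2^k\mu_k^{1+\te/2}.
\]
Now choose $h:=2^{2/\te}A_1\|f\|_2^\te$. Then $A_1h^{\te-1}\mu_0^{\te/2}\leq2^{-2/\te}$, and induction yields $\mu_k\leq2^{-2k/\te}\mu_0$. Thus $\mu([2h,\infty))=0$, and $f\leq2h$ because $\tau$ is faithful. The same applies to $-f$, so $\|f\|\leq 2^{1+2/\te}A_1\|f\|_2^\te$.

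If $f\neq 0$ and $\tau(f)=0$, then $0<\|f\|_2\leq L(f)$ by \eqref{eq:H1}. Applying the above to the real and imaginary parts of $f/L(f)$ proves the first claim. In particular, $\|f-f'\|\leq2A'\|f-f'\|_2^\te$ for all $f,f'\in\mathcal{E}$. By \eqref{eq:H1}, the set $\mathcal{E}$ is totally bounded for $\|\cdot\|_2$, and it is therefore totally bounded in operator norm.
\end{proof}

\section{Preliminaries on relatively hyperbolic groups}\label{s:geometry}

From now on, $G$ is hyperbolic relative to finitely many virtually nilpotent subgroups $H_1,\dots,H_k$; see \cite{Bow12,DS05a,Osi06} for the equivalent definitions. We first recall the geometric results which we take from the literature. We then introduce the width of a triangle, and construct a Schur multiplier which locates the centre of a triangle up to an error of the size of its width.

\subsection{Peripheral cosets and projections}
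It is convenient to add $H_0:=\{e\}$ to the family and to put $\CC:=\bigsqcup_{i=0}^kG/H_i$. Every ball of a given radius meets a uniformly bounded number of cosets $C\in\CC$.

The peripheral subgroups are finitely generated and undistorted \cite{Osi06}. For $C=gH_i$ and $p\in C$, the ball $B_C(p,r):=\{o\in C\mid d(o,p)\leq r\}$ has a cardinality $V_C(r)$ which depends only on $i$ and $r$. By the growth formula for nilpotent groups \cite{Bas72}, $V_C(r)$ is comparable to a power of $1+r$. Letting $\nu$ be an upper bound for the growth degrees, we thus have
\begin{equation}\label{eq:doubling}
V_C(2r)\lesssim V_C(r)\qquad\text{and}\qquad V_C(r)\lesssim(1+r)^\nu .
\end{equation}

For each $C\in\CC$ we choose a closest point projection $\pi_C\colon G\to C$, in such a way that $\pi_{gC}(gx)=g\pi_C(x)$. This is possible since $H_i$ acts freely on $G$. We put
\[
d_C(x,y):=d(\pi_Cx,\pi_Cy).
\]
We also choose geodesics $c_{x,y}$ from $x$ to $y$ with $c_{gx,gy}=g\,c_{x,y}$.

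\begin{prop}[Dru\c{t}u--Sapir, Sisto]\label{p:facts}
There is a constant $\ka\geq1$ such that the following hold.
\begin{enumerate}
\item For each $s$, the diameter of $N_s(C)\cap N_s(C')$ is bounded uniformly over all $C\neq C'$ in $\CC$.
\item For each $s$ there is an $s'$ such that, for all $C\in\CC$, every geodesic with endpoints in $N_s(C)$ is contained in $N_{s'}(C)$.
\item If $d_C(x,y)\geq\ka$, then every geodesic from $x$ to $y$ passes within distance $\ka$ of both $\pi_Cx$ and $\pi_Cy$.
\item For every geodesic triangle with vertices $x,y,z$ there are $C\in\CC$ and $x',y',z'\in C$ such that $x'$ lies within distance $\ka$ of both sides issuing from $x$, and likewise for $y'$ and $z'$.
\end{enumerate}
\end{prop}

The Cayley graph is asymptotically tree-graded with respect to the peripheral cosets \cite[Theorem 8.5]{DS05a}, so (1) and (2) are \cite[Theorem 4.1 and Lemma 4.15]{DS05a}, and (3) is \cite[Lemma 1.15]{Sis13}. Statement (4) follows from property $(*)$ in \cite{DS05b}, which is established in \cite[Section 8]{DS05a}. That property provides a coset with a fixed neighbourhood meeting all three sides, such that the two entrance points seen from any one vertex are uniformly close. Adding $H_0$ does not affect any of the statements.

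\begin{lemma}\label{l:distance}
Let $C\in\CC$, $p\in C$ and $x,y\in G$. Then
\begin{align}
d(x,p)&\geq d(x,C)+d(\pi_Cx,p)-2\ka,\label{eq:proj}\\
d(x,y)&\leq d(x,C)+d_C(x,y)+d(y,C),\label{eq:upper}\\
d(x,y)&\geq d(x,C)+d_C(x,y)+d(y,C)-4\ka\qquad\text{if } d_C(x,y)\geq\ka.\label{eq:lower}
\end{align}
\end{lemma}
\begin{proof}
If $d(\pi_Cx,p)<\ka$, then \eqref{eq:proj} is trivial. Otherwise a geodesic from $x$ to $p$ passes within $\ka$ of $\pi_Cx$, which gives \eqref{eq:proj}. The estimate \eqref{eq:upper} is the triangle inequality. Finally, if $d_C(x,y)\geq\ka$, then $d(x,y)\geq d(x,\pi_Cy)+d(y,C)-2\ka$, and \eqref{eq:lower} follows from \eqref{eq:proj}.
\end{proof}

When $d_C(x,y)>8\ka$, we consider the time interval
\[
I_C(x,y):=\big[\,d(x,C),\ d(x,y)-d(y,C)\,\big].
\]
By \eqref{eq:lower} its length exceeds $d_C(x,y)/2$. The geodesic $c_{x,y}$ passes within $\ka$ of $\pi_Cx$ and $\pi_Cy$, and it does so at times within $\ka$ of the endpoints of $I_C(x,y)$. By Proposition \ref{p:facts} (2), it stays in a fixed neighbourhood of $C$ during $I_C(x,y)$. In view of Proposition \ref{p:facts} (1), we may therefore fix $r_*\geq8\ka$ such that
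\begin{equation}\label{eq:intervals}
|I_C(x,y)\cap I_{C'}(x,y)|\leq r_*/4\qquad\text{if } C\neq C' \text{ and } d_C(x,y),\,d_{C'}(x,y)>r_*.
\end{equation}

\subsection{The width of a triangle}
Given $x,y,z\in G$, we always denote the three Gromov products by $\al,\be,\ga$. They are determined by
\[
d(x,y)=\al+\be,\qquad d(y,z)=\be+\ga,\qquad d(z,x)=\ga+\al .
\]
In particular,
\begin{equation}\label{eq:legs}
\al-\be=d(z,x)-d(z,y)\qquad\text{and}\qquad\al-\ga=d(z,x)-2\ga .
\end{equation}
If a point $o$ lies within distance $\rho$ of all three sides of a geodesic triangle on $x,y,z$, then $d(x,o)+d(o,y)-d(x,y)\in[0,2\rho]$, and similarly for the other sides. Hence
\begin{equation}\label{eq:centre}
|d(o,x)-\al|\leq2\rho\qquad\text{and}\qquad\big|d(o,x)-d(o,y)-(\al-\be)\big|\leq2\rho,
\end{equation}
and the same holds after permuting the vertices.

\begin{dfn}
A coset $C\in\CC$ is \emph{$r$-central} for $(x,y,z)$ if $d_C(x,y)$, $d_C(y,z)$ and $d_C(z,x)$ all exceed $r$. The \emph{width} of $(x,y,z)$ is
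\[
w=w(x,y,z):=\max_{C\in\CC}\,\min\{d_C(x,y),d_C(y,z),d_C(z,x)\}.
\]
\end{dfn}

\begin{lemma}\label{l:central}
Let $r\geq r_*$ and $x,y,z\in G$.
\begin{enumerate}
\item There is at most one $r$-central coset for $(x,y,z)$.
\item If $C$ is $r$-central, then $d(z,x)\geq r/2$, and $\ga$ lies within $4\ka$ of both $I_C(z,x)$ and $I_C(z,y)$.
\item If $J$ is an interval of length $s\geq r$, then the number of $C\in\CC$ with $d_C(z,x)>r$ and $I_C(z,x)\cap J\neq\emptyset$ is $\lesssim s/r$.
\end{enumerate}
\end{lemma}
\begin{proof}
Suppose that $C\neq C'$ are both $r$-central. By \eqref{eq:intervals}, neither of $I_C(z,x)$ and $I_{C'}(z,x)$ contains the other. This means that the function $d(\cdot,C)-d(\cdot,C')$ has strictly opposite signs at $z$ and $x$. The same is true for the other two pairs of vertices, which is absurd. This proves (1).

The first claim in (2) follows from \eqref{eq:lower}. Next, we insert \eqref{eq:upper} and \eqref{eq:lower} into $2\ga=d(z,x)+d(z,y)-d(x,y)$ and use the triangle inequality for $d_C$. This gives
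\begin{align*}
2\ga&\geq2d(z,C)-8\ka\qquad\text{and}\\
2\ga&\leq d(z,x)+d(z,C)+d_C(z,x)-d(x,C)+4\ka\leq2d(z,x)-2d(x,C)+8\ka .
\end{align*}
So $\ga$ lies within $4\ka$ of $I_C(z,x)$, and by symmetry within $4\ka$ of $I_C(z,y)$.

For (3), choose in each of the intervals $I_C(z,x)$ in question a subinterval of length $r/2$ which meets $J$. By \eqref{eq:intervals}, the left endpoints of these subintervals are $r/4$-separated.
\end{proof}

\begin{lemma}\label{l:centroid}
For every geodesic triangle of width $w$ there are $C\in\CC$ and $o\in C$ such that each side contains a point $u$ with $d(u,C)\leq\ka$ and $d(u,o)\leq w+5\ka$.
\end{lemma}
\begin{proof}
Take $C,x',y',z'$ from Proposition \ref{p:facts} (4). We may assume that $d_C(x,y)\leq w$. The side from $x$ to $y$ contains points $u,u'$ within $\ka$ of $x'$ and $y'$, respectively. Since both lie in $N_\ka(C)$, we have $d(x,y)\geq d(x,C)+d(u,u')+d(y,C)-2\ka$. By \eqref{eq:upper}, it follows that $d(u,u')\leq w+2\ka$, and so $d(x',y')\leq w+4\ka$. Each side passes within $\ka$ of $x'$ or $y'$, so $o:=x'$ will do.
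\end{proof}

\subsection{Fellow travelling}
For $\Delta>0$ and $t\in\nn$, put $\Gamma_t(x,y,z):=1$ if $t\leq\min\{d(z,x),d(z,y)\}$ and there is a $C\in\CC$ for which $N_\Delta(C)$ contains both $c_{z,x}(t)$ and $c_{z,y}(t)$. Otherwise put $\Gamma_t(x,y,z):=0$. This function is $G$-invariant.

\begin{lemma}\label{l:Gamma}
There are constants $\Delta$ and $\ka_1$ such that the following hold.
\begin{enumerate}
\item $\Gamma_t(x,y,z)=1$ if $t\leq\ga$.
\item $\Gamma_t(x,y,z)=0$ if $t>\ga+w+\ka_1$.
\item $\sch{\Gamma_t(\cdot,\cdot,e)}\lesssim1$.
\end{enumerate}
\end{lemma}
\begin{proof}
We write $x_t$ and $y_t$ for the points at time $t$ on the sides from $z$ to $x$ and from $z$ to $y$.

(1) Let $s'$ be given by Proposition \ref{p:facts} (2) for $s=\ka$. Consider any geodesic triangle, with $C,x',y',z'$ as in Proposition \ref{p:facts} (4). Every point on the side from $x$ to $y$ has distance at least $\ga$ from $z$, so $d(z,x')\geq\ga-\ka$. Hence the side from $z$ to $x$ visits $N_\ka(C)$ at some time $\leq d(z,z')+\ka$ and at some time $\geq\ga-2\ka$. Between these two times it stays in $N_{s'}(C)$. The same goes for the side from $z$ to $y$. With $\Delta:=s'+4\ka$ we conclude that, whenever $x_t$ and $y_t$ are defined,
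\begin{equation}\label{eq:travel}
d(z,z')-2\ka\leq t\leq\ga+2\ka\quad\Longrightarrow\quad x_t,y_t\in N_\Delta(C).
\end{equation}
Now take a triangle with sides $c_{z,x}$ and $c_{z,y}$, and let $t\leq\ga$. If $t\geq d(z,z')$, we are done by \eqref{eq:travel}. If $t<d(z,z')$, then
\[
d(x_t,z')\leq d(z,z')-t+2\ka\qquad\text{and}\qquad d(z',y)\leq d(z,y)-d(z,z')+2\ka .
\]
So the Gromov product of $x_t$ and $y$ at $z$ is at least $t-2\ka$. Consider a triangle on $x_t,y,z$ having $c_{z,x}|_{[0,t]}$ and $c_{z,y}$ as sides. The point which Proposition \ref{p:facts} (4) attaches to the vertex $z$ of this triangle lies within $t+\ka$ of $z$. Thus \eqref{eq:travel} applies to the new triangle at time $t$.

(2) Suppose that $x_t,y_t\in N_\Delta(C)$. Then
\begin{equation}\label{eq:exit}
d(z,x)\geq t+d(x,C)-\Delta\qquad\text{and}\qquad d(z,y)\geq t+d(y,C)-\Delta .
\end{equation}
Together with \eqref{eq:upper}, this gives $t\leq\ga+\Delta+d_C(x,y)/2$.

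Next, we apply \eqref{eq:proj} to $z$ and a point of $C$ within $\Delta$ of $x_t$, and obtain $d(x_t,\pi_Cz)\leq t-d(z,C)+2\Delta+2\ka$. The same bound holds for $y_t$, and therefore
\[
\ga\geq t-\tfrac12d(x_t,y_t)\geq d(z,C)-2\Delta-2\ka .
\]
By \eqref{eq:exit} and \eqref{eq:upper} we also have $t\leq d(z,C)+d_C(z,x)+\Delta$. So $t\leq\ga+d_C(z,x)+\ka_1$ with $\ka_1:=3\Delta+2\ka$, and likewise with $d_C(z,y)$ in place of $d_C(z,x)$. The three upper bounds on $t$ combine to $t\leq\ga+w+\ka_1$.

(3) For a non-empty finite set $\mathcal{F}\subseteq\CC$, let $X_{\mathcal{F}}$ consist of those $x$ with $\ell(x)\geq t$ for which $c_{e,x}(t)$ lies in $N_\Delta(C)$ for all $C\in\mathcal{F}$. By inclusion--exclusion,
\[
\Gamma_t(\cdot,\cdot,e)\circ T=\sum_{\mathcal{F}}(-1)^{|\mathcal{F}|-1}1_{X_{\mathcal{F}}}T1_{X_{\mathcal{F}}} .
\]
Each $x$ lies in a uniformly bounded number of the sets $X_{\mathcal{F}}$, so Lemma \ref{l:overlap} applies.
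\end{proof}

\section{Sums over triangles}\label{s:sums}

Throughout this section we fix a non-zero selfadjoint $f\in\cc G$ with
\[
L(f)\leq1\qquad\text{and}\qquad\si:=\|f\|_2\leq1,
\]
and we put $\te:=1/(6\nu+16)$. No implied constant will depend on $f$. We estimate weighted versions of $\tau(f^3)$ in two ways: by $\ell^2$-norms when the triangles are narrow, and by anti-derivatives when they are wide.

\subsection{Weights}
A \emph{weight} is a $G$-invariant function $\Om\colon G^3\to\rr$. We define
\[
\La(\Om):=\sum_{[x,y,z]\in G\backslash G^3}\Om(x,y,z)f(x,y)f(y,z)f(z,x).
\]
Only finitely many orbits contribute, so all the rearrangements below involve finite sums. Notice that $\La(1)=\tau(f^3)$. For any function $\Om$ on $G^3$, we write $\Om_e$ for the kernel $\Om(\cdot,\cdot,e)$.

\begin{lemma}\label{l:weights}
Let $\Om$ be a weight.
\begin{enumerate}
\item The number $|\La(\Om)|$ is unchanged when the variables of $\Om$ are permuted.
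\item We have $|\La(\Om)|\leq\|\Om_e\circ f\|\,\si^2$.
\item If $\Om$ vanishes unless $\max\{d(z,x),d(z,y)\}\geq\rho>0$, then $|\La(\Om)|\leq2\|\Om_e\circ f\|\,\rho^{-\te}\si^{2-\te}$.
\end{enumerate}
\end{lemma}
\begin{proof}
A cyclic permutation preserves $\La(\Om)$, and a transposition conjugates it because $f=f^*$. Put $\xi:=f\delta_e$. Choosing the orbit representatives with $z=e$, we get $\La(\Om)=\langle\xi,(\Om_e\circ f)\xi\rangle$, which gives (2). For (3), let $\xi'$ be the restriction of $\xi$ to $\{\ell\geq\rho\}$. By \eqref{eq:H1} we have $\|\xi'\|\leq\min\{\si,1/\rho\}\leq\rho^{-\te}\si^{1-\te}$, and the term which pairs $\xi-\xi'$ with itself vanishes.
\end{proof}

We shall decompose weights according to how far a triangle is from being equilateral. Fix a smooth function $\chi\colon\rr\to[0,1]$ which equals $1$ on $[-1,1]$ and vanishes outside $[-2,2]$. Then $\psi(t):=\chi(t/2)-\chi(t)$ vanishes unless $1\leq|t|\leq4$. For $m,n>0$, we define functions on $\rr^3$ by
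\[
\Xi_m(a,b,c):=\chi\Big(\frac{a-b}{m}\Big)\chi\Big(\frac{a-c}{m}\Big),\qquad
\Phi_{m,n}(a,b,c):=\psi\Big(\frac{a-b}{m}\Big)\chi\Big(\frac{a-c}{n}\Big).
\]
Put $\mathbb{D}_M:=\{M,2M,4M,\dots\}$. Telescoping the differences $\Xi_{2m}-\Xi_m$ yields
\begin{equation}\label{eq:dyadic}
1=\Xi_M(a,b,c)+\sum_{m\in\mathbb{D}_M}\big(\Phi_{m,2m}(a,b,c)+\Phi_{m,m}(a,c,b)\big).
\end{equation}

\subsection{Narrow triangles}
We put $\varrho:=3(\nu+1)/2$.

\begin{lemma}\label{l:narrow}
Let $R\geq r_*$, $s\geq1$ and $n_0\geq0$. Suppose that a weight $\Om$ with $|\Om|\leq1$ vanishes unless $w\leq3R$, the three side lengths differ by at most $s$, and the longest side has length at least $n_0$. Then
\[
|\La(\Om)|\lesssim R^{\varrho}s^{3/2}\si^2\min\{\si,1/n_0\}.
\]
\end{lemma}
\begin{proof}
Put $\si_n:=(\sum_{\ell(g)=n}|f(g)|^2)^{1/2}$ and $\rho:=4R$. For $x,y\in G$ and $a\in\rr$, let $Z(x,y;a)$ be the set of $o\in G$ for which there are an integer $t$ and a coset $C\ni o$ with
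\[
|t-a|\leq3\rho,\qquad d(c_{x,y}(t),C)\leq\ka,\qquad d(c_{x,y}(t),o)\leq\rho .
\]
These sets are $G$-equivariant, and $|Z(x,y;a)|\lesssim R^{\nu+1}$ by \eqref{eq:doubling}.

Fix the side lengths $n_1,n_2,n_3$, and hence $\al,\be,\ga$. By Lemma \ref{l:centroid} and \eqref{eq:centre}, every orbit with these side lengths and with $w\leq3R$ has a representative $(x,y,z)$ such that
\[
e\in Z(x,y;\al)\cap Z(y,z;\be)\cap Z(z,x;\ga).
\]
Let $K_1(x,y):=|f(x,y)|$ if $d(x,y)=n_1$ and $e\in Z(x,y;\al)$, and let $K_1(x,y):=0$ otherwise. Define $K_2$ and $K_3$ in the same way from $(n_2,\be)$ and $(n_3,\ga)$. Since $e\in Z(x,xg;\al)$ if and only if $x^{-1}\in Z(e,g;\al)$, the Hilbert--Schmidt norm satisfies
\[
\|K_1\|_{\mathrm{HS}}^2=\sum_{\ell(g)=n_1}|f(g)|^2\,|Z(e,g;\al)|\lesssim R^{\nu+1}\si_{n_1}^2 .
\]
The orbits under consideration therefore contribute at most
\[
\operatorname{Tr}(K_1K_2K_3)\leq\prod_{j=1}^3\|K_j\|_{\mathrm{HS}}\lesssim R^{\varrho}\si_{n_1}\si_{n_2}\si_{n_3}.
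\]

Put $S_n:=\sum_{|n'-n|\leq s}\si_{n'}$. Summing over the side lengths, we obtain
\[
|\La(\Om)|\lesssim R^{\varrho}\sum_{n\geq n_0}\si_nS_n^2\leq R^{\varrho}\Big(\sum_{n\geq n_0}\si_n^2\Big)^{1/2}\|S\|_\infty\|S\|_2 .
\]
Here $\|S\|_\infty\leq(3s)^{1/2}\si$ and $\|S\|_2\leq3s\si$, while $(\sum_{n\geq n_0}\si_n^2)^{1/2}\leq\min\{\si,1/n_0\}$ by \eqref{eq:H1}.
\end{proof}

\subsection{Wide triangles}
For a wide triangle we work with one central coset at a time. The following lemma bounds the cost of adding up the cosets.

\begin{lemma}\label{l:sum}
Let $s\geq r\geq r_*$ and let $\Om=\sum_{C\in\CC}\Om^C$. Suppose that $\Om^C(x,y,z)$ vanishes unless $C$ is $r$-central, $|\al-\be|\leq s$ and $|\al-\ga|\leq s$. Then
\[
\|\Om_e\circ f\|\lesssim\frac sr\,\sup_{C\in\CC}\|\Om^C_e\circ f\| .
\]
\end{lemma}
\begin{proof}
Let $X_C$ be the set of $x$ with $d_C(e,x)>r$ for which $\ell(x)/2$ lies within $2s$ of $I_C(e,x)$. If $\Om^C(x,y,e)\neq0$, then $\ell(x)/2=(\al+\ga)/2$ and $\ell(y)/2=(\be+\ga)/2$ lie within $s$ of $\ga$. Hence $x,y\in X_C$ by Lemma \ref{l:central} (2). By Lemma \ref{l:central} (3), each point belongs to $\lesssim s/r$ of the sets $X_C$, so Lemma \ref{l:overlap} applies.
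\end{proof}

\begin{lemma}\label{l:scalene}
Let $r\geq r_*$ and $m,K\geq1$, and let $\Om=\sum_C\Om^C$ be a weight with $\sch{\Om^C_e}\leq K$ for all $C$. Suppose that $\Om^C$ vanishes unless $C$ is $r$-central, $m/2\leq|\al-\be|\leq5m$ and $|\al-\ga|\leq K(m+r)$. Then
\[
|\La(\Om)|\lesssim K^2\Big(\frac1m+\frac1r\Big)\max\{m,r\}^{-\te}\,\si^{2-\te}.
\]
\end{lemma}
\begin{proof}
By \eqref{eq:legs} and Lemma \ref{l:anti} (1) we have $\|\Om^C_e\circ f\|\lesssim K/m$. Lemma \ref{l:sum} with $s=5K(m+r)$ then gives $\|\Om_e\circ f\|\lesssim K^2(1/m+1/r)$. By Lemma \ref{l:central} (2) and \eqref{eq:legs}, we may apply Lemma \ref{l:weights} (3) with $\rho=\max\{m,r\}/2$.
\end{proof}

When a wide triangle is nearly equilateral, the distance to the third vertex does not separate $x$ from $y$. We then take our base points in the central coset instead.

\begin{lemma}\label{l:equilateral}
Let $r\geq r_*$ and $K\geq1$, and let $\Om=\sum_C\Om^C$ be a weight with $\sch{\Om^C_e}\leq K$ for all $C$. Suppose that $\Om^C$ vanishes unless $C$ is $r$-central, $d_C(x,y)\leq6r$, $|\al-\be|\leq80r$ and $|\al-\ga|\leq80r$. Then $|\La(\Om)|\lesssim K\si^2/r$.
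\end{lemma}
\begin{proof}
Fix $C\in\CC$. Choose a maximal subset $\{p_i\}\subseteq C$ whose mutual distances exceed $r/8$, and partition $C$ into sets $U_i\subseteq B_C(p_i,r/8)$. Put $X_i:=\pi_C^{-1}(U_i)$ and
\[
f^C:=\sum_{3r/4\leq d(p_i,p_j)\leq7r}1_{X_i}f1_{X_j}.
\]
Then $f^C(x,y)=f(x,y)$ whenever $r<d_C(x,y)\leq6r$, and thus $\Om_e^C\circ f=\Om^C_e\circ f^C$.

Let $(i,j)$ occur in the sum and let $x\in X_i$. We have $d(x,p_i)\leq d(x,C)+r/8$, while $d(x,p_j)\geq d(x,C)+5r/8-2\ka$ by \eqref{eq:proj}. So $d_{p_i}-d_{p_j}\leq-r/4$ on $X_i$, and symmetrically $d_{p_i}-d_{p_j}\geq r/4$ on $X_j$. Lemma \ref{l:anti} (2) gives $\|1_{X_i}f1_{X_j}\|\leq4/r$.

The balls $B_C(p_j,r/16)$ are disjoint, so by \eqref{eq:doubling} each index occurs in a uniformly bounded number of pairs. Applying Lemma \ref{l:overlap} to the sets $X_i\cup X_j$, we get $\|f^C\|\lesssim1/r$, and hence $\|\Om_e^C\circ f\|\lesssim K/r$. The result now follows from Lemma \ref{l:sum} and Lemma \ref{l:weights} (2).
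\end{proof}

\section{Quantum metrics on relatively hyperbolic groups}\label{s:main}

We keep the assumptions on $f$ from Section \ref{s:sums}, and turn to the proof of \eqref{eq:cubic}. We first construct a weight $F_R$ which selects the triangles of width larger than $R$. We then estimate $\La(F_R)$ and $\La(1-F_R)$ separately, and finally choose $R$ to be a small negative power of $\si$.

\subsection{Cutting off at a given width}
For $r\geq r_*$, $C\in\CC$ and $p,q\in C$, put
\[
v^C_r(p,q):=\frac{|B_C(p,r)\cap B_C(q,2r)|+|B_C(p,2r)\cap B_C(q,r)|}{2V_C(r)} .
\]
This symmetric kernel takes values in $[0,1]$. It equals $1$ when $d(p,q)\leq r$ and vanishes when $d(p,q)>3r$. Let
\[
k^C_r(x,y):=1-v^C_r(\pi_Cx,\pi_Cy).
\]
The two cardinalities above are inner products of indicator functions, so \eqref{eq:doubling} shows that $\sch{k_r^C}\lesssim1$. We define
\[
F^C_r(x,y,z):=k^C_r(x,y)\,k_r^C(y,z)\,k_r^C(z,x)\qquad\text{and}\qquad F_r:=\sum_{C\in\CC}F_r^C .
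\]
The function $F_r^C$ vanishes unless $C$ is $r$-central. By Lemma \ref{l:central} (1), $F_r$ is therefore a symmetric weight with values in $[0,1]$, which is $0$ when $w\leq r$ and $1$ when $w>3r$. Putting $E_r^C:=F^C_r-F^C_{2r}$ and $E_r:=\sum_CE^C_r$, we obtain
\begin{equation}\label{eq:FR}
F_R=\sum_{r\in\mathbb{D}_R}E_r .
\end{equation}
We record that $\sch{(E^C_r)_e}\lesssim1$, and that $E_r^C$ vanishes unless $C$ is $r$-central and $w\leq6r$.

\begin{prop}\label{p:wide}
For every $R\geq r_*$ we have $|\La(F_R)|\lesssim\si^{2-\te}/R$.
\end{prop}
\begin{proof}
By \eqref{eq:FR} it suffices to show that $|\La(E_r)|\lesssim\si^{2-\te}/r$ for all $r\geq r_*$. We replace $k_r^C$ by $k^C_{2r}$ in one factor at a time. This expresses $E_r$ as a sum of three weights, each of which is a cyclic permutation of a weight $W=\sum_CW^C$ with
\[
W^C(x,y,z)=(k^C_r-k^C_{2r})(x,y)\,k^C_{r'}(y,z)\,k^C_{r''}(z,x),\qquad r',r''\in\{r,2r\}.
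\]
By Lemma \ref{l:weights} (1), we only need to estimate $\La(W)$. Notice that $W^C$ vanishes unless $C$ is $r$-central and $d_C(x,y)\leq6r$. Moreover, when any one of its variables is fixed, $W^C$ has Schur norm $\lesssim1$ in the other two.

For a function $\Psi\colon\rr^3\to\rr$, we define a weight $W[\Psi]:=\sum_CW^C[\Psi]$ by
\[
W^C[\Psi]:=W^C\cdot\frac1{V_C(r)}\sum_{o}\Psi\big(d(o,x),d(o,y),d(o,z)\big),
\]
where $o$ runs through $B_C(\pi_Cx,r)\cap B_C(\pi_Cy,7r)$. On the support of $W^C$ this set equals $B_C(\pi_Cx,r)$, so $W[1]=W$.

Let $\Psi$ be one of the terms in \eqref{eq:dyadic}. We claim that $W^C[\Psi]$ has Schur norm $\lesssim1$ when any one of its variables is fixed. Since $\Psi$ is the Fourier transform of a measure of uniformly bounded total variation, it is enough to bound the Schur norms of the functions
\[
\frac1{V_C(r)}\sum_{o\in C}a_o(x)\,b_o(y)\,c_o(z),
\]
where $|a_o|,|b_o|,|c_o|\leq1$, and where $a_o(x)b_o(y)$ is arranged so that $a_o(x)=0$ unless $d(o,\pi_Cx)\leq r$ and $b_o(y)=0$ unless $d(o,\pi_Cy)\leq7r$. If $x$ or $y$ is fixed, the sum has at most $V_C(7r)$ terms, each of Schur norm at most $1$. If $z$ is fixed, it is an inner product of vectors in $\ell^2(C)$ of norm at most $V_C(7r)^{1/2}$. The claim follows from \eqref{eq:doubling}.

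On the support of $W^C$, each side of the triangle passes within $\ka$ of $\pi_Cx$ or $\pi_Cy$, by Proposition \ref{p:facts} (3). Every point $o$ in the sum is thus within $8r$ of all three sides. By \eqref{eq:centre}, the differences between $d(o,x),d(o,y),d(o,z)$ agree with the corresponding differences between $\al,\be,\ga$ up to an error of at most $16r$.

We now apply \eqref{eq:dyadic} with $M=32r$. The weight $W[\Xi_{32r}]$ satisfies the hypotheses of Lemma \ref{l:equilateral}, and so contributes $\lesssim\si^2/r$. For $m\in\mathbb{D}_{32r}$, the weight $W[\Phi_{m,2m}]$ vanishes unless $m/2\leq|\al-\be|\leq5m$ and $|\al-\ga|\leq5m$. By Lemma \ref{l:scalene}, it contributes $\lesssim r^{-1}m^{-\te}\si^{2-\te}$. The remaining term at scale $m$ satisfies the same hypotheses after interchanging $y$ and $z$, and by Lemma \ref{l:weights} (1) it obeys the same bound. Summing over $m$ gives $|\La(W)|\lesssim\si^{2-\te}/r$.
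\end{proof}

\subsection{Reduction to nearly equilateral triangles}
For narrow triangles we would like to apply Lemma \ref{l:anti} (1) to the weight $\Phi_{m,n}(\al,\be,\ga)$. However, the Gromov product $\ga$ depends on $d(x,y)$, and we have no control of the Schur norm of this weight. We therefore replace it by an approximation built from the functions $\Gamma_t$.

\begin{lemma}\label{l:Theta}
Let $m\geq1$ and $n\in\{m,2m\}$. There is a weight $\Theta$ such that:
\begin{enumerate}
\item $|\Theta-\Phi_{m,n}(\al,\be,\ga)|\lesssim(w+1)/m$;
\item $\Theta$ vanishes unless $m\leq|\al-\be|\leq4m$ and $|\al-\ga|\lesssim m+w$;
\item $\sch{\Theta_e}\lesssim1$.
\end{enumerate}
\end{lemma}
\begin{proof}
Put $\phi(t):=\chi\big((d(z,x)-2t)/n\big)$. This function depends on $z$ and $x$ but not on $y$, and its Lipschitz constant is $\lesssim1/m$. We define
\[
\Theta:=\psi\Big(\frac{\al-\be}{m}\Big)\cdot\Big(\phi(0)+\sum_{t\geq1}\big(\phi(t)-\phi(t-1)\big)\Gamma_t\Big).
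\]
By Lemma \ref{l:Gamma} (1) and (2), the second factor equals
\[
\phi(\lfloor\ga\rfloor)+\sum_{\ga<t\leq\ga+w+\ka_1}\big(\phi(t)-\phi(t-1)\big)\Gamma_t .
\]
Since $\phi(\ga)=\chi((\al-\ga)/n)$ by \eqref{eq:legs}, this proves (1). If the second factor is non-zero, then $\phi$ is non-zero somewhere on $[\ga-1,\ga+w+\ka_1]$, which proves (2).

For (3), let $z=e$. The kernel $\psi((\ell(x)-\ell(y))/m)$ has Schur norm $\lesssim1$ by \eqref{eq:fourier}, and so does its product with $\phi(0)$. By Lemma \ref{l:Gamma} (3), its product with $(\phi(t)-\phi(t-1))\Gamma_t$ has Schur norm $\lesssim1/m$. This last product is supported on $X_t\times X_t$, where $X_t:=\{g\in G\mid|\ell(g)-2t|\leq10m\}$. Each point lies in at most $11m$ of the sets $X_t$, and Lemma \ref{l:overlap} finishes the proof.
\end{proof}

\begin{prop}\label{p:narrow}
For every $R\geq r_*$ we have
\[
|\La(1-F_R)|\lesssim R^{\varrho+2}\si^{5/2}+\si^{2-\te}/R .
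\]
\end{prop}
\begin{proof}
We multiply $1-F_R$ by the identity \eqref{eq:dyadic}, taken with $M=R$ and evaluated at $(\al,\be,\ga)$. Recall that $1-F_R$ vanishes unless $w\leq3R$. By Lemma \ref{l:narrow}, the term involving $\Xi_R$ contributes $\lesssim R^{\varrho+3/2}\si^3$.

Since $F_R$ is symmetric, Lemma \ref{l:weights} (1) reduces the other terms to the weights $(1-F_R)\Phi$, where $\Phi:=\Phi_{m,n}(\al,\be,\ga)$, $m\in\mathbb{D}_R$ and $n\in\{m,2m\}$. With $\Theta$ from Lemma \ref{l:Theta}, the identity \eqref{eq:FR} gives
\begin{equation}\label{eq:three}
(1-F_R)\Phi=(1-F_R)(\Phi-\Theta)+\Theta-\sum_{r\in\mathbb{D}_R}E_r\Theta .
\end{equation}

The first term in \eqref{eq:three} is $\lesssim R/m$ in absolute value. On its support we have $w\leq3R\leq3m$, the side lengths differ by $\lesssim m$, and the longest side has length at least $m$. Lemma \ref{l:narrow} therefore yields
\[
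\big|\La\big((1-F_R)(\Phi-\Theta)\big)\big|\lesssim R^{\varrho+1}m^{1/2}\si^2\min\{\si,1/m\}.
\]
The sum of the right hand side over $m\in\mathbb{D}_R$ is $\lesssim R^{\varrho+1}\si^{5/2}$.

For the second term, Lemma \ref{l:anti} (1) and Lemma \ref{l:weights} (2) give $|\La(\Theta)|\lesssim\si^2/m$. The sum over $m\in\mathbb{D}_R$ is $\lesssim\si^2/R$.

Finally, $E_r\Theta=\sum_CE_r^C\Theta$ satisfies the hypotheses of Lemma \ref{l:scalene} with $K\lesssim1$, because $w\leq6r$ on the support of $E_r^C$. The total contribution of the last term is thus
\[
\lesssim\sum_{m,r\in\mathbb{D}_R}\Big(\frac1m+\frac1r\Big)\max\{m,r\}^{-\te}\si^{2-\te}\lesssim\si^{2-\te}/R .
\]
Since $\si\leq1$, these estimates combine to the stated bound.
\end{proof}

\subsection{Relatively hyperbolic groups as compact quantum metric spaces}
Theorems \ref{A} and \ref{C} now follow by choosing the parameter $R$.

\begin{theorem}\label{t:main}
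Let $G$ be a finitely generated group which is hyperbolic relative to finitely many virtually nilpotent subgroups of growth degree at most $\nu$, and let $\ell$ be any word length function on $G$. Put $\te:=1/(6\nu+16)$. Then there is a constant $A$ such that
\[
\|f\|\leq A\cdot L(f)^{1-\te}\,\|f\|_2^\te\qquad\text{for all } f\in\cc G\text{ with }\tau(f)=0,
\]
and $(C^*_r(G),L)$ is a compact quantum metric space.
\end{theorem}
\begin{proof}
Let $f\in\cc G$ be selfadjoint and non-zero, with $L(f)\leq1$ and $\si:=\|f\|_2\leq1$. Put $R:=r_*\si^{-2\te}$. Propositions \ref{p:wide} and \ref{p:narrow} show that
\[
|\tau(f^3)|\leq|\La(F_R)|+|\La(1-F_R)|\lesssim\si^{2+\te}+\si^{5/2-(2\varrho+4)\te}.
\]
Since $2\varrho+5=3\nu+8=1/(2\te)$, the last exponent is also equal to $2+\te$. Hence \eqref{eq:cubic} holds, and Theorem \ref{t:criterion} applies.
\end{proof}

\begin{cor}\label{c:examples}
The pair $(C^*_r(G),L)$ is a compact quantum metric space for every word length function on each of the following groups:
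\begin{enumerate}
\item lattices in connected simple Lie groups of real rank one with finite centre;
\item fundamental groups of complete manifolds of finite volume and pinched negative curvature;
\item limit groups;
\item groups acting geometrically on $\mathrm{CAT}(0)$ spaces with isolated flats;
\item free products of finitely many finitely generated virtually nilpotent groups.
\end{enumerate}
\end{cor}
\begin{proof}
The groups in (1) and (2) are hyperbolic relative to their cusp subgroups, which are virtually nilpotent \cite{Far98,Bow12}. Those in (3) and (4) are hyperbolic relative to virtually abelian subgroups, by \cite{Dah03} and \cite{HK05}, respectively. A free product is hyperbolic relative to its factors.
\end{proof}

\begin{remark}\label{r:sharp}
Theorem \ref{t:main} fails for arbitrary peripheral subgroups. Equip $H:=(\zz/2\zz)\wr\mathbb{F}_2$ with the generating set from \cite{Kli26}, and equip $G:=H*\zz$ with this set together with the generators $\pm1$ of $\zz$. An element of $\cc H$ acts block diagonally with respect to the left cosets of $H$. On each coset, $\ell$ is a copy of the word length of $H$ plus a constant. The inclusion $\cc H\subseteq\cc G$ therefore preserves the operator norm, the trace and the seminorm $L$. Since $\mathcal{E}$ is not totally bounded for $H$, it is not totally bounded for $G$ either.
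\end{remark}

\end{document}
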